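\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Ulrich bundles and theta-divisors]{A short proof of the theta-divisor criterion for Ulrich bundles on del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Kulkarni and Mustopa characterized the first Chern classes of Ulrich bundles on a del Pezzo surface in terms of theta-divisors of kernel bundles on curves. We give a short proof of their theorem by comparing two exact sequences with the same kernel. It uses no second Chern classes, no verification of the ACM property, no Brill--Noether theory and no Picard schemes. It also shows that every line bundle outside the theta-divisor yields an Ulrich bundle.
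\end{abstract}
\maketitle

\section{Introduction}

Let $\cE$ be a vector bundle on a smooth projective variety $X \subseteq \PP^n$. One calls $\cE$ an \textit{Ulrich bundle} if $\bigoplus_m H^0(\cE(m))$ is a Cohen--Macaulay module over the coordinate ring of $\PP^n$ which is generated in degree $0$ and has a linear free resolution. Such modules go back to \cite{Ulr}, and they entered geometry through the work of Eisenbud and Schreyer on Chow forms \cite{ESW}.

On a curve, a line bundle $L$ is Ulrich exactly when $L(-1)$ has no cohomology, so the Ulrich line bundles form the complement of a theta-divisor. Coskun, Kulkarni and Mustopa discovered that theta-divisors also govern Ulrich bundles on a del Pezzo surface $X \subseteq \PP^d$. The relevant bundle on a curve $C \subseteq X$ is the \textit{kernel bundle}
$$M_C:=\ker\bigl(H^0(\cO_X(1)) \otimes \cO_C \rightarrow \cO_C(1)\bigr).$$
The purpose of this note is to simplify the proof of their result \cite[Theorem 1.1]{CKM}.

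\begin{thm}[Coskun--Kulkarni--Mustopa]
\label{main}
Fix a del Pezzo surface $X \subseteq \PP^d$ of degree $d$, a smooth connected curve $D \subseteq X$ of genus $g$, and an integer $r \geq 1$. The two conditions below are equivalent.
\begin{itemize}
\item[(i)] Some Ulrich bundle $\cE$ of rank $r$ on $X$ has $c_1(\cE)=D$.
\item[(ii)] We have $\deg D=dr$, and a general smooth $C \in |D|$ carries a line bundle $\cL$ of degree $g-1+r$ such that
$$H^0(M_C \otimes \cL)=H^1(M_C \otimes \cL)=0.$$
\end{itemize}
\end{thm}

When such an $\cL$ exists, $M_C$ is said to \textit{admit a theta-divisor} in $\Pic^{g-1+r}(C)$, namely the locus where the vanishing fails. In \cite{CKM} the curve $D$ is also assumed to span $\PP^d$; we will not need this. Moreover, the bundle in (i) is built there from a general $\cL$, whereas our argument applies to each $\cL$ outside the theta-divisor.

\begin{cor}
\label{every}
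Suppose that $\deg D=dr$. Let $C \in |D|$ be any smooth curve, and let $\cL$ be any line bundle on $C$ such that $M_C \otimes \cL$ has no cohomology. Then $H^0(\cL) \otimes \cO_X \rightarrow \cL$ is surjective, and the dual of its kernel is an Ulrich bundle of rank $r$ with first Chern class $D$. Every such Ulrich bundle arises in this way.
\end{cor}

We now compare our proof with earlier ones. As in \cite{CKM}, the link between $\cE$ and $\cL$ is the Lazarsfeld--Mukai sequence (see \cite{Laz})
\begin{equation}
\label{lm}
0 \rightarrow \cE^{\vee} \rightarrow \cO_X^{r} \rightarrow \cL \rightarrow 0,
\end{equation}
which was applied to Ulrich bundles of rank $2$ in \cite[Proposition 6.2]{ESW}. The closest later work known to us is that of Bordoni \cite[Theorem 1.1]{Bor}, who determines on an arbitrary surface which basepoint-free linear series give Ulrich bundles through (\ref{lm}). A proof of Theorem \ref{main} from (\ref{lm}) has three steps. Bordoni's theorem shortens the first and does not treat the other two. We simplify all three.

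\begin{itemize}
\item[(1)] \textit{Deciding when $\cE$ is Ulrich.} In \cite{CKM}, a criterion involving $c_1$ and $c_2$ is derived from Horrocks' theorem and Riemann--Roch on $X$, and $H^1(\cE(t))=0$ is then checked for all $t$ by an induction on multiplication maps. Bordoni avoids the induction by using Casnati's Chern class criterion \cite[Proposition 2.1]{Cas}. We use neither criterion. Two exact sequences, which occur in the diagram used for (i)$\Rightarrow$(ii) in \cite[Theorem 3.3]{CKM}, identify the cohomology of $\cE^{\vee}(1)$ with that of $M_C \otimes \cL$. This settles both directions at once (Proposition \ref{key}).

\item[(2)] \textit{Passing from one curve to the general one.} The proof of \cite[Proposition 3.2]{CKM} makes a base change to obtain a Poincar\'e bundle, constructs a determinantal divisor in the relative Picard scheme, and studies its fiber dimensions. We write $\cL$ as a divisor and let its points move with the curve (Proposition \ref{open}).

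\item[(3)] \textit{Making $\cL$ nonspecial and basepoint-free.} These properties are hypotheses in \cite{Bor}. In \cite[Lemma 3.4]{CKM} they are obtained for $r \geq 2$ and general $\cL$ by bounding the dimension of a Brill--Noether locus. We show that they are automatic, for all $r \geq 1$ (Lemma \ref{auto}).
\end{itemize}

The only result on Ulrich bundles that we quote is Proposition \ref{def}, which many authors take as their definition. The other tools are Serre duality, Riemann--Roch on curves, generic smoothness and semicontinuity.

\bigskip

\textbf{Conventions:} As in \cite{CKM}, the ground field is algebraically closed of characteristic $0$. From now on $X \subseteq \PP^d$ is a smooth del Pezzo surface of degree $d \geq 3$ in its anticanonical embedding, and $W:=H^0(\cO_X(1))$. We use the standard facts
\begin{equation}
\label{dp}
\omega_X \cong \cO_X(-1), \qquad \dim W=d+1, \qquad H^i(\cO_X)=H^i(\cO_X(1))=0 \quad (i>0).
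\end{equation}
Sheaves on a curve in $X$ are also regarded as sheaves on $X$.

Throughout, $D \subseteq X$ is a smooth connected curve of genus $g$. Every smooth $C \in |D|$ is then connected, since $h^0(\cO_C)=1+h^1(\cO_X(-D))=h^0(\cO_D)$, and has genus $g$ by adjunction.

\section{Generalities on Ulrich and Lazarsfeld--Mukai Bundles}

\subsection{First Properties}

The material of this subsection is classical.

\begin{defn}
A coherent sheaf $\mathcal{F}$ is \textit{acyclic} if $H^i(\mathcal{F})=0$ for all $i$, including $i=0$.
\end{defn}

An Ulrich bundle is globally generated, because its module of sections is generated in degree $0$. The cohomological form of the definition comes from \cite[Proposition 2.1]{ESW}; for the formulation below, see \cite[Theorem 1]{Bea}.

\begin{prop}
\label{def}
A vector bundle $\cE$ on a smooth projective surface in $\PP^n$ is Ulrich if and only if $\cE(-1)$ and $\cE(-2)$ are acyclic. \hfill \qedsymbol
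\end{prop}

Next we recall how to obtain (\ref{lm}) from either of its ends. Part (ii) is the usual Bertini theorem for degeneracy loci (cf.~\cite{Kle}). We include the proofs for completeness.

\begin{lem}
\label{seq}
Let $r \geq 1$.
\begin{itemize}
\item[(i)] If $\cL$ is a line bundle on a smooth curve $C \in |D|$, then the kernel of any surjection $\cO_X^r \rightarrow \cL$ is the dual of a vector bundle $\cE$ of rank $r$ with $c_1(\cE)=D$.
\item[(ii)] Every globally generated vector bundle $\cE$ of rank $r$ with $c_1(\cE)=D$ fits into a sequence \textnormal{(\ref{lm})} in which $\cL$ is a line bundle on a smooth curve $C \in |D|$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Near a point of $C$, choose a basis $e_1,\dots,e_r$ of $\cO_X^r$ such that $e_1$ maps to a generator of $\cL$ and the others map to $0$. If $f$ is a local equation of $C$, the kernel has basis $fe_1,e_2,\dots,e_r$. Hence it is locally free with determinant $\cO_X(-C)$.

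(ii) Put $A=\operatorname{Hom}(\cE^{\vee},\cO_X^r)=H^0(\cE)^r$. Over an open set of $X$ on which $\cE$ is trivialized, the map $(\sigma,x) \mapsto \sigma(x)$ to the space of $r \times r$ matrices is smooth, since $\cE$ is globally generated. The matrices of corank at least $2$ have codimension $4$ (there are none if $r=1$), and the hypersurface $\det=0$ is smooth away from them. Thus the pairs $(\sigma,x)$ of corank at least $2$ do not dominate $A$, and the divisor $\det \sigma(x)=0$ in $A \times X$ is smooth away from these pairs.

By generic smoothness \cite[III.10.7]{Har}, a general $\sigma \in A$ therefore has corank at most $1$ everywhere, and $\det \sigma$ cuts out a smooth curve $C \in |D|$. In suitable local bases $\sigma=\operatorname{diag}(f,1,\dots,1)$, where $f$ is an equation of $C$. So $\sigma$ is injective and its cokernel is a line bundle on $C$.
\end{proof}

\subsection{The kernel bundle of a del Pezzo surface}

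Define a vector bundle $M$ on $X$ by
\begin{equation}
\label{euler}
0 \rightarrow M \rightarrow W \otimes \cO_X \rightarrow \cO_X(1) \rightarrow 0.
\end{equation}
Then $M|_C=M_C$ for every curve $C \subseteq X$. By (\ref{dp}), the surjection in (\ref{euler}) induces isomorphisms on all cohomology groups, so $M$ is acyclic. This gives the central step of the proof.

\begin{prop}
\label{key}
Suppose given an exact sequence \textnormal{(\ref{lm})}, where $\cE$ is a vector bundle on $X$ and $\cL$ is a line bundle on a curve $C \subseteq X$. Then $\cE$ is Ulrich if and only if $\cE^{\vee}$ and $M_C \otimes \cL$ are acyclic.
\end{prop}

\begin{proof}
Since $\omega_X \cong \cO_X(-1)$, Proposition \ref{def} and Serre duality show that $\cE$ is Ulrich if and only if $\cE^{\vee}$ and $\cE^{\vee}(1)$ are acyclic. We may therefore assume that $\cE^{\vee}$ is acyclic. Tensor (\ref{euler}) with $\cE^{\vee}$ and (\ref{lm}) with $M$:
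\begin{gather*}
0 \rightarrow M \otimes \cE^{\vee} \rightarrow W \otimes \cE^{\vee} \rightarrow \cE^{\vee}(1) \rightarrow 0,\\
0 \rightarrow M \otimes \cE^{\vee} \rightarrow M^{\oplus r} \rightarrow M_C \otimes \cL \rightarrow 0.
\end{gather*}
Both middle terms are acyclic. Hence for all $i$ we have
\[
H^i(\cE^{\vee}(1)) \cong H^{i+1}(M \otimes \cE^{\vee}) \cong H^i(M_C \otimes \cL). \qedhere
\]
\end{proof}

\section{Theta-Divisors and the Proof of Theorem \ref{main}}

The two implications of Theorem \ref{main} are Theorems \ref{forward} and \ref{backward} below.

\subsection{From Ulrich Bundles to Theta-Divisors}

We first show that it is enough to find one curve with the property required in (ii).

\begin{prop}
\label{open}
Suppose that $M \otimes \cL_0$ is acyclic for some line bundle $\cL_0$ on some smooth $C_0 \in |D|$. Then a general smooth $C \in |D|$ carries a line bundle $\cL$ of the same degree with $M \otimes \cL$ acyclic.
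\end{prop}

\begin{proof}
Write $\cL_0=\cO_{C_0}(a_1p_1+\dots+a_mp_m)$ with $a_i \in \mathbb{Z}$. Let $U \subseteq |D|$ be the open set of smooth curves, and let
$$T=\{(C,q_1,\dots,q_m) : C \in U, \ q_1,\dots,q_m \in C\}$$
be the $m$-fold fiber product of the universal curve $\mathcal{C} \rightarrow U$. The points $q_i$ define sections of the smooth family of curves $\mathcal{C} \times_U T \rightarrow T$, hence relative Cartier divisors. So the bundles $M_C(\sum a_iq_i)$ are the restrictions to the fibers of a single vector bundle on $\mathcal{C} \times_U T$. By semicontinuity \cite[III.12.8]{Har}, they are acyclic over an open neighborhood of $(C_0,p_1,\dots,p_m)$ in $T$. Since $T \rightarrow U$ is smooth, the image of this neighborhood is a nonempty open subset of the projective space $|D|$.
\end{proof}

\begin{thm}
\label{forward}
If $X$ carries an Ulrich bundle $\cE$ of rank $r$ with $c_1(\cE)=D$, then condition \textnormal{(ii)} of Theorem \ref{main} holds.
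\end{thm}

\begin{proof}
As $\cE$ is globally generated, Lemma \ref{seq}(ii) provides a sequence (\ref{lm}) with $C \in |D|$ smooth. By Proposition \ref{key}, both $\cE^{\vee}$ and $M_C \otimes \cL$ are acyclic. The first fact gives $\chi(\cL)=\chi(\cO_X^r)=r$, that is, $\deg \cL=g-1+r$. The second gives
$$0=\chi(M_C \otimes \cL)=(d+1)\chi(\cL)-\chi(\cL(1))=dr-\deg D.$$
Now apply Proposition \ref{open}.
\end{proof}

\subsection{From Theta-Divisors to Ulrich Bundles}

For the converse, the vanishing in (ii) already contains everything needed to form (\ref{lm}).

\begin{lem}
\label{auto}
Let $\cL$ be a line bundle on a smooth curve $C \in |D|$. If $M_C \otimes \cL$ is acyclic, then $H^1(\cL)=0$ and $\cL$ is globally generated.
\end{lem}

\begin{proof}
Tensoring (\ref{euler}) with $\cL$, we see that the multiplication maps
\begin{equation}
\label{mult}
W \otimes H^i(\cL) \rightarrow H^i(\cL(1)), \qquad i=0,1,
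\end{equation}
are isomorphisms. Let $p \in C$. A hyperplane through $p$ which does not contain $C$ gives inclusions $\cL \subseteq \cL(1)(-p) \subseteq \cL(1)$ with quotients of finite length. Therefore
$$h^1(\cL) \ \geq \ h^1(\cL(1)(-p)) \ \geq \ h^1(\cL(1)) \ = \ (d+1)\,h^1(\cL),$$
and all of these numbers are $0$. In particular, some section of $\cL(1)$ is nonzero at $p$. By (\ref{mult}) it has the form $\sum w_js_j$ with $w_j \in W$ and $s_j \in H^0(\cL)$, so some $s_j$ is nonzero at $p$.
\end{proof}

\begin{thm}
\label{backward}
Let $\cL$ be a line bundle of degree $g-1+r$ on a smooth curve $C \in |D|$ such that $M_C \otimes \cL$ is acyclic. Then $H^0(\cL) \otimes \cO_X \rightarrow \cL$ is surjective, and the dual $\cE$ of its kernel is an Ulrich bundle of rank $r$ with $c_1(\cE)=D$.
\end{thm}

\begin{proof}
By Lemma \ref{auto}, the map is surjective, $h^1(\cL)=0$, and $h^0(\cL)=\chi(\cL)=r$. By Lemma \ref{seq}(i) we obtain a sequence (\ref{lm}) in which $\cE$ is a vector bundle of rank $r$ with $c_1(\cE)=D$. The surjection is an isomorphism on $H^0$, and neither $\cO_X$ nor $\cL$ has higher cohomology, so $\cE^{\vee}$ is acyclic. Proposition \ref{key} now shows that $\cE$ is Ulrich.
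\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{every}]
If $M_C \otimes \cL$ is acyclic, then $0=\chi(M_C \otimes \cL)=d\chi(\cL)-dr$. Thus $\deg \cL=g-1+r$, and Theorem \ref{backward} applies. Conversely, given an Ulrich bundle $\cE$ of rank $r$ with $c_1(\cE)=D$, take the sequence (\ref{lm}) from the proof of Theorem \ref{forward}. There $M_C \otimes \cL$ is acyclic, and the acyclicity of $\cE^{\vee}$ identifies $\cO_X^r \rightarrow \cL$ with the evaluation map $H^0(\cL) \otimes \cO_X \rightarrow \cL$.
\end{proof}

\end{document}
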